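\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrS}{\mathscr{S}}

\begin{document}

\title[$R$-boundedness of Poisson operators: an elementary proof]{An elementary proof of the $R$-boundedness of Poisson operators in (weak) $L^p$-$L^q$-spaces}
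\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem of Denk, Lindemulder and Seiler on the $R$-boundedness of parameter-dependent Poisson operators in (weak) $L^p$-$L^q$-spaces, using only integration by parts and the inequalities of Minkowski and Khintchine. The weak-type assertion is obtained for all exponents. The strong-type assertion, originally stated for $p\ge2$, is shown to be true exactly for $p\ge\max(2,q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson operator sends the boundary datum of a boundary value problem to the corresponding solution. The model case is the Dirichlet problem
\begin{equation}\label{eq:model}
 (1+\mu^2-\Delta)u=0\ \text{ in }\R^n_+,\qquad u=g\ \text{ on }\R^{n-1},
\end{equation}
with a parameter $\mu>0$. Its solution $u=K_\mu g$ is concentrated in a boundary layer of width $\spk{\mu}^{-1}$. If the normal variable is measured in $L^p$, the natural family to consider is therefore $\spk{\mu}^{1/p}K_\mu$. In the theory of maximal regularity one needs to know whether such families are $R$-bounded; see \cite{DHP03,HNVW17} for background.

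For parameter-elliptic boundary value problems this question was studied by Hummel, who obtained $R$-bounds with the sharp power of the parameter in \cite[Proposition~4.11]{Hummel21}. By a cotype argument he showed that they fail for $p<2$ \cite[Proposition~4.13]{Hummel21}, and he suggested that the threshold for $p$ is the cotype of the tangential space. Denk, Lindemulder and Seiler \cite{DLS25} treated the larger class $S^0_{P,w}$ of symbol-kernels and discovered that every $p>1$ can be reached by passing to weak $L^p$. Their Theorem~4.11 asserts, for $1<p,q<\infty$, that $\spk{\mu}^{1/p}K_\mu$ is $R$-bounded from $L^q(\R^{n-1})$ to $L^{p,\infty}(\R_+;L^q(\R^{n-1}))$ and, if $p\ge2$, also to $L^{p}(\R_+;L^q(\R^{n-1}))$. Their proof uses the operator-valued Mikhlin theorem, a description of random sums in weak $L^p$, and real interpolation of Bochner spaces, Lorentz spaces and weighted sequence spaces.

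The proof given here needs none of these tools. It rests on a single estimate, in the space normed by
\[
 \Big(\int_0^\infty\big(t^{1/p}\|u(t)\|_{L^q}\big)^r\,\frac{dt}t\Big)^{1/r},\qquad r=\max(2,p,q).
\]
This space is always contained in weak $L^p$, and it equals $L^p$ when $r=p$, so both assertions follow at once. The estimate comes from a pointwise kernel bound and Minkowski's inequality. As no singular integrals occur, $q=1$ is allowed too.

The statement in \cite{DLS25} needs one correction: \emph{its strong-type part is false for $2\le p<q$}, already for the problem \eqref{eq:model}. We prove the theorem in all remaining cases, with the same symbol class and the same symbol norm in the $R$-bound, and we give the counterexample. The applications in \cite[Section~6]{DLS25} have $p=q$ and are not affected by this correction.

The individual devices are known. Bounding a kernel by decomposing its symbol in frequency is classical \cite[Chapter~VI]{Stein93}, and so is deriving $R$-bounds from a common majorant of the kernels \cite[Proposition~4.12]{DHP03}. The exchange of norms at the end of Proposition~\ref{prop:key} is an elementary $L^q$-instance of \cite[Lemma~3.1]{HV09} and the remarks following it. Lemma~\ref{lem:embedding} is a form of the Hardy--Littlewood rearrangement inequality, and the counterexample adapts Hummel's cotype argument. We include proofs of all these steps.

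Section~\ref{sec:R} recalls $R$-boundedness, and Section~\ref{sec:poisson} contains the symbol class and the kernel bound. The theorem is proved in Section~\ref{subsec:main}. The counterexample and a version with $\eps$-loss follow in Section~\ref{subsec:sharp}.

Our notation is as follows. We assume $n\ge2$ and write points of $\R^n_+$ as $(x',t)$ with $t>0$. We put $\spk{y}=(1+|y|^2)^{1/2}$ and $\spk{\xi',\mu}=(1+|\xi'|^2+|\mu|^2)^{1/2}$, and abbreviate
\[
 L^q=L^q(\R^{n-1}),\qquad L^r_*=L^r\big(\R_+,\tfrac{dt}t\big),\qquad
 \|(f_j)\|_{L^q(\ell^2)}=\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^q}.
\]
The constants in $\lesssim$ and $\cong$ depend only on $n$ and the exponents involved.

\section{Background on $R$-boundedness}\label{sec:R}

Let $\eps_1,\eps_2,\ldots$ be independent random variables on a probability space $\Omega$, each uniformly distributed on the unit circle.

\begin{definition}
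A family $\mathcal T\subset\scrL(X,Y)$ is \emph{$R$-bounded} if there is a constant $C$ such that
\[
 \Big\|\sum_{j=1}^M\eps_jT_jx_j\Big\|_{L^2(\Omega;Y)}\le C\Big\|\sum_{j=1}^M\eps_jx_j\Big\|_{L^2(\Omega;X)}
\]
for all $M\in\N$, $T_j\in\mathcal T$ and $x_j\in X$. The least such $C$ is denoted by $R(\mathcal T)$.
\end{definition}

By the Kahane--Khintchine inequality, any other exponent in $[1,\infty)$ on $\Omega$ leads to the same notion \cite{HNVW17}. We shall use the standard equivalence
\begin{equation}\label{eq:khintchine}
 \Big\|\sum_{j=1}^M\eps_jf_j\Big\|_{L^r(\Omega;L^q)}\cong\|(f_j)\|_{L^q(\ell^2)},\qquad 1\le q,r<\infty.
\end{equation}
Indeed, by the inequalities of H\"older and Minkowski, the left-hand side lies between the norms of $\sum_j\eps_jf_j$ in $L^q(\R^{n-1};L^m(\Omega))$ for $m=1$ and $m=\max(q,r)$. To these one applies Khintchine's inequality $\|\sum_j\eps_jc_j\|_{L^m(\Omega)}\cong(\sum_j|c_j|^2)^{1/2}$, $c_j\in\C$.

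\section{Poisson operators and their kernels}\label{sec:poisson}

\subsection{The symbol class}
Let $\Sigma\subset\C\cong\R^2$ be an open sector with vertex $0$. The parameter-free case, written $\Sigma=\emptyset$ in \cite{DLS25}, is covered by putting $\mu=0$ throughout.

\begin{definition}[{\cite[Definition~4.7]{DLS25}}]
The class $S^0_{P,w}(\R^{n-1}\times\Sigma)$ consists of the functions
\[
 k(\xi',\mu;t)=\wt k(\xi',\mu;\spk{\xi',\mu}t)
\]
with $\wt k$ smooth on $\R^{n-1}\times\Sigma\times\R_+$ and such that, for every $N$,
\[
 \|k\|'_{0,(N)}:=\sup\ \spk{\tau}^\ell\spk{\xi',\mu}^{|\alpha|+|\beta|}
 \big|(\tau\partial_\tau)^m\partial_{\xi'}^\alpha\partial_\mu^\beta\wt k(\xi',\mu;\tau)\big|<\infty.
\]
The supremum runs over all $(\xi',\mu,\tau)$ and all $\ell+m+|\alpha|+|\beta|\le N$. The Poisson operator with symbol-kernel $k$ is
\[
 (K_\mu g)(\cdot,t)=\scrF^{-1}\big[k(\cdot,\mu;t)\,\wh g\,\big],\qquad g\in\scrS(\R^{n-1}).
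\]
\end{definition}

From now on $\|k\|$ stands for $\|k\|'_{0,(n+1)}$.

\begin{example}\label{ex:model}
The choice $\wt k=e^{-\tau}$ gives $k=e^{-\spk{\xi',\mu}t}$. For $\mu>0$, this $K_\mu$ is the solution operator of \eqref{eq:model}.
\end{example}

\subsection{A pointwise bound}
For $\lambda>0$ let $\Phi_\lambda(x')=\lambda^{n-1}\spk{\lambda x'}^{-n}$. The norm of $\Phi_\lambda$ in $L^1(\R^{n-1})$ is finite and independent of $\lambda$.

\begin{lemma}\label{lem:kernel}
If $k\in S^0_{P,w}(\R^{n-1}\times\Sigma)$ and $g\in\scrS(\R^{n-1})$, then
\[
 |(K_\mu g)(\cdot,t)|\lesssim\|k\|\int_{\spk{\mu}}^\infty\spk{\lambda t}^{-1}\,\Phi_\lambda*|g|\,\frac{d\lambda}\lambda,
 \qquad \mu\in\Sigma,\ t>0.
\]
\end{lemma}

\begin{proof}
Put $\rho=\spk{\xi',\mu}$, the Euclidean length of $(\xi',\spk{\mu})\in\R^n$. By homogeneity, $|\partial_{\xi'}^\alpha\rho|\lesssim\rho^{1-|\alpha|}$ and $|\partial_{\xi'}^\alpha(\xi_i\rho^{-2})|\lesssim\rho^{-1-|\alpha|}$. When $\partial_{\xi_i}$ falls on the last argument of $\wt k(\xi',\mu;\rho t)$, it acts as $\xi_i\rho^{-2}\,\tau\partial_\tau$. Hence the definition of $\|k\|$, used with $\ell=1$, gives
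\begin{equation}\label{eq:symbol}
 |\partial_{\xi'}^\alpha k(\xi',\mu;t)|\lesssim\|k\|\,\rho^{-|\alpha|}\spk{\rho t}^{-1},\qquad|\alpha|\le n.
\end{equation}

Fix $0\le\chi\in C_c^\infty((\frac12,1))$ with $\int\chi(v)\frac{dv}v=1$, and set $k_\lambda(\xi')=\chi(\rho/\lambda)k(\xi',\mu;t)$. Since $\rho\ge\spk{\mu}$, we have $k=\int_{\spk{\mu}}^\infty k_\lambda\frac{d\lambda}\lambda$, and by Fubini's theorem
\[
 (K_\mu g)(\cdot,t)=\int_{\spk{\mu}}^\infty(\scrF^{-1}k_\lambda)*g\,\frac{d\lambda}\lambda.
\]
On the support of $k_\lambda$ we have $|\xi'|\le\rho\le\lambda\le2\rho$. Integration by parts, the product rule and \eqref{eq:symbol} therefore yield
\[
 |(\lambda x')^\alpha\,\scrF^{-1}k_\lambda(x')|\lesssim\lambda^{|\alpha|}\|\partial^\alpha k_\lambda\|_{L^1}
 \lesssim\|k\|\,\lambda^{n-1}\spk{\lambda t}^{-1},\qquad|\alpha|\le n.
\]
Summing over $\alpha$, we get $|\scrF^{-1}k_\lambda|\lesssim\|k\|\spk{\lambda t}^{-1}\Phi_\lambda$, as required.
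\end{proof}

\section{$R$-boundedness in (weak) $L^p$-$L^q$-spaces}

\subsection{The main theorem}\label{subsec:main}
For a Banach space $X$, the space $L^{p,\infty}(\R_+;X)$ carries the quasi-norm $\sup_{\sigma>0}\sigma\,|\{t:\|u(t)\|_X>\sigma\}|^{1/p}$, where $|\cdot|$ denotes Lebesgue measure.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $1\le q<\infty$, $k\in S^0_{P,w}(\R^{n-1}\times\Sigma)$, and
\[
 \scrK=\big\{\spk{\mu}^{1/p}K_\mu\mid\mu\in\Sigma\big\}.
\]
\begin{itemize}
\item[a)] $\scrK$ is $R$-bounded in $\scrL(L^q,L^{p,\infty}(\R_+;L^q))$.
\item[b)] If $p\ge\max(2,q)$, then $\scrK$ is $R$-bounded in $\scrL(L^q,L^{p}(\R_+;L^q))$.
\end{itemize}
In both cases $R(\scrK)\le C\|k\|'_{0,(n+1)}$, where $C$ depends only on $n$, $p$ and $q$.
\end{theorem}

The proof consists of an embedding and a square function estimate.

\begin{lemma}\label{lem:embedding}
If $1\le p\le r<\infty$, then every measurable $f\colon\R_+\to[0,\infty)$ satisfies
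\[
 \|f\|_{L^{p,\infty}(\R_+)}\le(r/p)^{1/r}\,\|t^{1/p}f\|_{L^r_*}.
\]
\end{lemma}

\begin{proof}
Let $E=\{f>\sigma\}$. Since $t^{r/p-1}$ is non-decreasing,
\[
 \|t^{1/p}f\|_{L^r_*}^r\ge\sigma^r\int_Et^{r/p-1}\,dt\ge\sigma^r\int_0^{|E|}t^{r/p-1}\,dt
 =\frac pr\big(\sigma|E|^{1/p}\big)^r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $p,q,k$ be as in Theorem~\ref{thm:main} and $\max(2,q)\le r<\infty$. Given $\mu_1,\ldots,\mu_M\in\Sigma$ and $g_1,\ldots,g_M\in\scrS(\R^{n-1})$, put $s_j=\spk{\mu_j}$ and
\[
 F(t)=\big\|\big((s_jt)^{1/p}(K_{\mu_j}g_j)(\cdot,t)\big)_j\big\|_{L^q(\ell^2)}.
\]
Then $\|F\|_{L^r_*}\lesssim\|k\|\,\|(g_j)\|_{L^q(\ell^2)}$.
\end{proposition}

\begin{proof}
Let $h(v)=v^{1/p}\spk{v}^{-1}$ and $w(v)=v^{-1/p}\mathbf 1_{[1,\infty)}(v)$. Then $h\in L^1_*$ and $w\in L^r_*$, because $1<p<\infty$. In terms of these functions, Lemma~\ref{lem:kernel} reads
\[
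 (s_jt)^{1/p}|(K_{\mu_j}g_j)(\cdot,t)|\lesssim\|k\|\int_0^\infty h(\lambda t)\,\Phi_\lambda*\big|w(\lambda/s_j)g_j\big|\,\frac{d\lambda}\lambda.
\]
Take the norm in $L^q(\ell^2)$. The kernel $\Phi_\lambda$ is the same for all $j$, so Minkowski's inequality gives, with $G(\lambda)=\|(w(\lambda/s_j)g_j)_j\|_{L^q(\ell^2)}$,
\[
 F(t)\lesssim\|k\|\int_0^\infty h(\lambda t)G(\lambda)\,\frac{d\lambda}\lambda=\|k\|\int_0^\infty h(v)G(v/t)\,\frac{dv}v.
\]
The measure $\frac{dt}t$ is invariant under $t\mapsto v/t$, whence $\|F\|_{L^r_*}\lesssim\|k\|\,\|h\|_{L^1_*}\|G\|_{L^r_*}$. Finally, as $r\ge q$ and $r\ge2$, Minkowski's inequality lets us move the $L^r_*$-norm inside both the $L^q$-norm and the $\ell^2$-norm:
\[
 \|G\|_{L^r_*}\le\big\|\big(\|w(\cdot/s_j)\|_{L^r_*}\,g_j\big)_j\big\|_{L^q(\ell^2)}
 =\|w\|_{L^r_*}\|(g_j)\|_{L^q(\ell^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
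Let $r=\max(2,p,q)$, and let $Y$ be the Banach space of functions $u\colon\R_+\to L^q$ with finite norm $\|u\|_Y=\big\|t^{1/p}\|u(t)\|_{L^q}\big\|_{L^r_*}$. By Fubini's theorem, \eqref{eq:khintchine} for each fixed $t$, Proposition~\ref{prop:key}, and \eqref{eq:khintchine} again,
\[
 \Big\|\sum_{j=1}^M\eps_j\spk{\mu_j}^{1/p}K_{\mu_j}g_j\Big\|_{L^r(\Omega;Y)}
 \cong\|F\|_{L^r_*}\lesssim\|k\|\,\Big\|\sum_{j=1}^M\eps_jg_j\Big\|_{L^2(\Omega;L^q)}.
\]
By density, $K_\mu$ extends to $L^q$ and the inequality holds for all $g_j\in L^q$. Since $r\ge2$, the family $\scrK$ is thus $R$-bounded in $\scrL(L^q,Y)$ with $R(\scrK)\lesssim\|k\|$.

Lemma~\ref{lem:embedding} shows that $Y\hookrightarrow L^{p,\infty}(\R_+;L^q)$, which gives a). If $p\ge\max(2,q)$, then $r=p$ and $Y=L^p(\R_+;L^q)$, which gives b).
\end{proof}

\subsection{The remaining exponents}\label{subsec:sharp}
The condition in b) cannot be relaxed. The necessity of $p\ge2$ is due to Hummel \cite[Proposition~4.13]{Hummel21}; applied to disjoint translates, his idea also gives $p\ge q$.

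\begin{proposition}\label{prop:sharp}
Let $\Sigma\ne\emptyset$, $1<p<\infty$, $1\le q<\infty$, and $k=e^{-\spk{\xi',\mu}t}$ as in Example~\ref{ex:model}. If $\scrK$ is $R$-bounded in $\scrL(L^q,L^p(\R_+;L^q))$, then $p\ge\max(2,q)$.
\end{proposition}

\begin{proof}
Fix $g\in C_c^\infty(\R^{n-1})$ with $\|g\|_{L^q}=1$. For $t\le2/\spk{\mu}$ we have $\spk{\xi',\mu}t\le2\spk{\xi'}$. Pairing with $g$ and using H\"older's inequality and Plancherel's theorem, we get
\[
 \|(K_\mu g)(\cdot,t)\|_{L^q}\|g\|_{L^{q'}}\gtrsim\int e^{-2\spk{\xi'}}|\wh g(\xi')|^2\,d\xi'>0.
\]
So $\|(K_\mu g)(\cdot,t)\|_{L^q}\ge c$ for these $t$, with $c>0$ independent of $\mu$ and $t$. The same bound holds for every translate of $g$.

Choose $\mu_j\in\Sigma$ with $\spk{\mu_j}=2^j$, and let $g_1,\ldots,g_M$ be translates of $g$. For vectors $y_i$ in a Banach space we have $y_j=\E\big(\bar\eps_j\sum_i\eps_iy_i\big)$, hence $\|y_j\|^p\le\E\|\sum_i\eps_iy_i\|^p$. Using this with the index $j$ on the interval $2^{-j}<t<2^{1-j}$, we find
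\[
 \E\Big\|\sum_{j=1}^M\eps_j2^{j/p}K_{\mu_j}g_j\Big\|_{L^p(\R_+;L^q)}^p
 \ge\sum_{j=1}^M\int_{2^{-j}}^{2^{1-j}}2^jc^p\,dt=c^pM.
\]
By $R$-boundedness and \eqref{eq:khintchine}, $M^{1/p}\le C\|(g_j)\|_{L^q(\ell^2)}$ with $C$ independent of $M$. The norm on the right equals $M^{1/2}$ if all $g_j$ coincide, and $M^{1/q}$ if their supports are disjoint. Letting $M\to\infty$ gives $p\ge2$ and $p\ge q$.
\end{proof}

\begin{remark}
In the proof of \cite[Theorem~4.11]{DLS25}, the functor $(\cdot,\cdot)_{\theta,p}$ is moved inside $L^q(\R^{n-1};\,\cdot\,)$, although the interpolation theorem quoted for this step requires $p=q$. This is where the condition $p\ge q$ is lost. The strong-type statements derived from that theorem in \cite[Sections~4.3 and~5]{DLS25} should likewise be read with $p\ge\max(2,q)$ wherever $q$ is a separate exponent.
\end{remark}

An arbitrarily small loss in the power of $\mu$ removes the restriction. For $p<2$ this is \cite[Theorem~4.15]{DLS25}; here the range $2\le p<q$ is covered as well.

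\begin{corollary}
Let $p,q,k$ be as in Theorem~\ref{thm:main} and $\eps>0$. Then the family $\{\spk{\mu}^{1/p-\eps}K_\mu\mid\mu\in\Sigma\}$ is $R$-bounded in $\scrL(L^q,L^p(\R_+;L^q))$, with $R$-bound at most $C\|k\|'_{0,(n+1)}$, where $C=C(n,p,q,\eps)$.
\end{corollary}

\begin{proof}
Choose $1<p_0<p<p_1<\infty$ with $1/p_1\ge1/p-\eps$. Then $\spk{\mu}^{1/p-\eps}\le\spk{\mu}^{1/p_i}$ for $i=0,1$. By \eqref{eq:khintchine}, multiplying the $g_j$ by scalars of modulus at most one increases the norm of their random sum by at most a constant factor. Hence Theorem~\ref{thm:main}\,a) shows that the family is $R$-bounded with values in $L^{p_i,\infty}(\R_+;L^q)$ for $i=0,1$. It remains to use $\|f\|_{L^p}\lesssim\|f\|_{L^{p_0,\infty}}+\|f\|_{L^{p_1,\infty}}$.
\end{proof}

\end{document}
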